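\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist{nosep}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\title{Pair-based SIS Epidemics on Networks:\\ Global Stability and Upper Bounds on the Exact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the \emph{pair-based SIS model}, or pair quenched mean-field model, which is the standard second-order approximation of the Markovian Susceptible-Infected-Susceptible process on a network. The first-order approximation is supported by two classical theorems: above a threshold it has a globally stable endemic equilibrium, and it bounds the exact infection probabilities from above. To our knowledge, neither was available for the pair-based model on a general network. We prove both, for weighted directed networks with heterogeneous recovery rates. On every strongly connected network, the model either converges to the disease-free state or has a unique, exponentially stable endemic equilibrium that attracts all nonzero initial states. On every network, for independent initial infections and at all times, its prediction lies between the exact infection probability and the first-order prediction. We also give a monotone algorithm for the equilibrium, and a decreasing hierarchy of higher-order bounds that converges to the exact probabilities uniformly in the network size.
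\end{abstract}

\section{Introduction}

The Markovian SIS process, or contact process, is the basic stochastic model of a recurrent infection on a contact network. With $n$ individuals it has $2^n$ states, so it is usually replaced by a smaller system of differential equations. Treating neighbors as independent gives the \emph{first-order model}, known as the multi-group SIS model or the $N$-intertwined approximation~\cite{LY,VOK}.

Two theorems make this model dependable. Lajmanovich and Yorke~\cite{LY} determined its global dynamics on every strongly connected network. In addition, since the states of the nodes are nonnegatively correlated~\cite{Don,CV14}, the model never underestimates an infection probability~\cite{CV14,SK}. An intervention that meets a prevalence target in the first-order model therefore meets it, in expectation, in the stochastic process. The weakness of the model is that it can overestimate substantially on sparse networks, where neighbors are strongly correlated.

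\paragraph*{Pair approximations}
The usual remedy is to track the joint state of every pair of neighbors and to close the equations at the level of triples. This was first done for homogeneous populations~\cite{Mat,Kee} and later for individual nodes and edges~\cite{Sha,CV12,MF}; see the monograph~\cite{KMS}. The resulting pair-based model agrees well with simulations~\cite{MF,SRF}.

Less has been proved. The threshold was computed by linearization in~\cite{CV12,MF}, and the existence of endemic steady states was studied in~\cite{Over}. Ogura and Preciado~\cite{OP} and Masuda, Preciado and Ogura~\cite{MPO} bounded the exact process by linear systems for nodes and pairs. These give extinction criteria, but they grow exponentially above the threshold. On homogeneous lattices, correlation inequalities yield bounds of pair type on the stationary density~\cite{Kon,BFKL}. For SIR epidemics, message passing gives upper bounds~\cite{KN,WS}, by arguments that use the fact that no node is infected twice.

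\paragraph*{Problem statement}
We address two questions that, as far as we know, have remained open for general networks.
\begin{enumerate}[label=(Q\arabic*)]
\item Above the threshold, is the endemic equilibrium of the pair-based model unique and globally stable?
\item Does the nonlinear pair-based model bound the exact infection probabilities from above?
\end{enumerate}
The obstacle is the same in both. The proofs for the first-order model use a comparison principle, and the pair equations contain negative couplings that appear to rule one out.

\paragraph*{Contributions}
Our first contribution answers (Q1) affirmatively for all strongly connected weighted directed networks and all recovery rates (Theorem~\ref{th:main}). The result includes the critical case and exponential stability of the endemic state. We also give a monotone iteration that computes this state (Theorem~\ref{th:alg}).

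Our second contribution answers (Q2) affirmatively on every network, with or without short cycles (Theorem~\ref{th:bound}). The initial law may be deterministic, independent, or any law satisfying a positive dependence condition. An example shows that some such condition is needed.

Our third contribution is a closure of every order that preserves the bound (Proposition~\ref{prop:high}). The bounds decrease with the order, and on bounded time intervals their error is exponentially small in the order, uniformly in $n$.

The method builds on the analysis of simplicial SIS epidemics by Cisneros-Velarde and Bullo~\cite{CVB}. They observe that the Jacobian at an endemic equilibrium is Metzler, and they apply it to the equilibrium itself. The linear terms cancel, and the sign of the nonlinear remainder certifies stability. For the pair-based model the two halves of this argument hold in different coordinates. The Jacobian is Metzler in terms of \emph{conditional} probabilities, wherever neighbors are nonnegatively correlated. The remainder has the right sign in terms of \emph{joint} probabilities. The halves can be combined because the remainder affects only the pair variables.

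Three further ingredients come from earlier work. Conditional densities were used on homogeneous lattices in~\cite{Mat}. Comparing a solution with multiples of another goes back to Krasnosel'skii~\cite{Kra}. The correlation inequality in Lemma~\ref{lem:corr} is due in essence to~\cite{BFKL,BHK,Lig06}.

\paragraph*{Paper organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tools} gives two comparison tools. Section~\ref{sec:model} defines the model. Sections~\ref{sec:analysis} and~\ref{sec:bound} answer (Q1) and (Q2). Section~\ref{sec:high} treats higher-order closures, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} concludes.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation}
For vectors, $u\le v$ and $u\ll v$ denote weak and strict inequality in every entry. We write $t_+=\max(t,0)$, and we abbreviate $B\cup\{k\}$ and $B\setminus\{k\}$ to $B\cup k$ and $B\setminus k$. A solution of a differential equation is \emph{complete} if it is defined for all $t\in\R$. A map $G$ is \emph{cooperative} if each entry $G_\nu(y)$ is nondecreasing in every $y_{\nu'}$ with $\nu'\ne\nu$.

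\subsection{Metzler matrices and matrix measures}
A square matrix $M$ is \emph{Metzler} if its off-diagonal entries are nonnegative. Let $s(M)$ be the largest real part of its eigenvalues. If $M$ is Metzler and irreducible, then $s(M)$ is an eigenvalue with positive left and right eigenvectors, and no other eigenvalue has a positive eigenvector. If $M$ is Metzler and $\xi\gg\zero$, then
\begin{equation}\label{eq:measure}
M\xi\le-c\,\xi\quad\Longrightarrow\quad s(M)\le\mu_\xi(M)\le-c,
\end{equation}
where $\mu_\xi(M)=\max_\nu (M\xi)_\nu/\xi_\nu$ is the matrix measure of $M$ for the norm $\max_\nu|y_\nu|/\xi_\nu$; see~\cite[Section~2]{CVB}.

\subsection{The Markovian SIS process}
Let $A=(a_{ij})$ be a nonnegative $n\times n$ matrix with zero diagonal, and let $\gamma_1,\dots,\gamma_n>0$. The process $X(t)\in\{0,1\}^n$ evolves as follows. An infected node ($X_i=1$) recovers at rate $\gamma_i$, and a susceptible node ($X_i=0$) becomes infected at rate $\sum_ja_{ij}X_j$. The set of \emph{arcs} is $\cE=\{ij: a_{ij}>0\}$. For a set $B$ of nodes, put
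\[
\phi_B=\Prob(X_i=0\text{ for all }i\in B).
\]
We call a law on $\{0,1\}^n$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\phi_{B\cup C}\,\phi_{B\cap C}\ge\phi_B\,\phi_C\qquad\text{for all }B,C.
\end{equation}
Product laws, including deterministic states, are admissible.

\section{Two comparison tools}\label{sec:tools}

Both results of this section are known. We include short proofs of the versions that we need. The first is the M\"uller--Kamke principle~\cite{Smith}.

\begin{lemma}[Comparison of solutions]\label{lem:comp}
Let $G$ be cooperative on a product of intervals and Lipschitz on its compact subsets. Let $u,v$ be $C^1$ curves in this product with $\dot u\le G(u)$, $\dot v=G(v)$ and $u(0)\le v(0)$. Then $u(t)\le v(t)$ for $t\ge0$.
\end{lemma}
\begin{proof}
Work on a bounded time interval, and let $\delta=\max_\nu(u_\nu-v_\nu)_+$. Suppose $\delta>0$ is attained at $\nu$, and let $w$ be the entrywise maximum of $u$ and $v$. Then $w\ge u$, $w_\nu=u_\nu$ and $\|w-v\|_\infty=\delta$. Hence $\dot u_\nu-\dot v_\nu\le G_\nu(w)-G_\nu(v)\le L\delta$ for a Lipschitz constant $L$. Since $\delta(0)=0$, Gr\"onwall's inequality gives $\delta\equiv0$.
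\end{proof}

\begin{lemma}[Correlation inequality]\label{lem:corr}
If the law of $X(0)$ is admissible, then so is the law of $X(t)$ for every $t\ge0$.
\end{lemma}
\begin{proof}
The set of admissible laws is closed. By the Lie--Trotter product formula, it suffices to check that it is preserved by two operations, each performed with some probability $\theta$: setting $X_i=0$, and replacing $X_i$ by $\max(X_i,X_k)$. Either operation leaves $\phi_B$ unchanged if $i\notin B$. If $i\in B$, it replaces $\phi_B$ by $(1-\theta)\phi_B+\theta\phi_{TB}$, where $TB=B\setminus i$ for the first operation and $TB=B\cup k$ for the second. Since $\phi_B$ is nonincreasing in $B$, condition~\eqref{eq:adm} gives
\begin{equation}\label{eq:adm2}
\phi_U\phi_W\ge\phi_B\phi_C\qquad\text{whenever }U\subseteq B\cup C,\quad W\subseteq B\cap C.
\end{equation}

If $i\notin B\cup C$, there is nothing to prove. If $i\in B\setminus C$, then~\eqref{eq:adm2} gives $\phi_{T(B\cup C)}\phi_{B\cap C}\ge\phi_{TB}\phi_C$, and we average this with~\eqref{eq:adm}. The case $i\in C\setminus B$ is symmetric.

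Let $i\in B\cap C$. Write $b_0,c_0,u_0,w_0$ for the values of $\phi$ at $B$, $C$, $B\cup C$, $B\cap C$, and $b_1,c_1,u_1,w_1$ for its values at their images under $T$. Then $u_0w_0\ge b_0c_0$ and $u_1w_1\ge b_1c_1$. It remains to show that
\[
u_0w_1+u_1w_0\ge Y+Z,\qquad\text{where }Y=b_0c_1,\quad Z=b_1c_0 .
\]
By~\eqref{eq:adm2}, one term $P$ on the left satisfies $P\ge\max(Y,Z)$, namely $u_0w_1$ for the first operation and $u_1w_0$ for the second. The other term $P'$ satisfies $PP'\ge YZ$. Thus $P(P+P'-Y-Z)\ge(P-Y)(P-Z)\ge0$. This proves the claim if $P>0$, and if $P=0$ then $Y=Z=0$. (This last step is the two-point case of the Ahlswede--Daykin inequality~\cite{AD}.)
\end{proof}

\section{The pair-based SIS model}\label{sec:model}

The state is $z=(x,q)\in\R^n\times\R^{\cE}$. Here $x_i$ approximates $\Prob(X_i=1)$ and $q_{ij}$ approximates $\Prob(X_i=0,X_j=1)$. Each arc $ij$ carries the vector
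\[
w^{ij}=(w_{SS},w_{SI},w_{IS},w_{II})=(1-x_i-q_{ij},\;q_{ij},\;r_{ij},\;x_j-q_{ij}),\qquad r_{ij}:=x_i-x_j+q_{ij},
\]
which represents the joint law of $(X_i,X_j)$. The state space is the polytope
\[
\cP=\{z:\ x\in[0,1]^n,\ \ w^{ij}\ge\zero\text{ for }ij\in\cE,\ \ q_{ji}=r_{ij}\text{ if }ij,ji\in\cE\}.
\]
It contains the origin and the moment vector $(x,q)$ of every law on $\{0,1\}^n$.

\begin{definition}[The pair-based SIS model]\label{def:model}
The \emph{pair-based SIS model} is the system $\dot z=f(z)$ on $\cP$ given by
\begin{subequations}\label{eq:pair}
\begin{align}
\dot x_i&=-\gamma_ix_i+\sum_ka_{ik}q_{ik},\label{eq:x}\\
\dot q_{ij}&=-(\gamma_j+a_{ij}+\lambda_{i\setminus j})\,q_{ij}+\gamma_i(x_j-q_{ij})+\lambda_{j\setminus i}\,(1-x_i-q_{ij}),\label{eq:q}
\end{align}
\end{subequations}
where $\lambda_{i\setminus j}=(1-x_i)^{-1}\sum_{k\ne j}a_{ik}q_{ik}$ if $x_i<1$, and $\lambda_{i\setminus j}=0$ if $x_i=1$.
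\end{definition}

\begin{remark}[Interpretation of Definition~\ref{def:model}]
(i) Equation~\eqref{eq:x} is exact. Equation~\eqref{eq:q} follows from the exact one by assuming that two neighbors of a node are independent given that the node is susceptible. The rate $\lambda_{i\setminus j}$ is the force of infection on $i$ from its neighbors other than $j$.

(ii) For undirected networks with uniform rates, \eqref{eq:pair} is the pair quenched mean-field model of~\cite{MF}. As in that work, the same closure is used whether or not the triple forms a triangle.

(iii) The system is not cooperative, since $\dot q_{ij}$ decreases with $x_i$ and with $q_{ik}$.
\end{remark}

For comparison, we record the classical results on the first-order model.

\begin{theorem}[The first-order model~\cite{LY,Don,CV14,SK}]\label{th:first}
Let $\Gamma=\diag(\gamma_1,\dots,\gamma_n)$ and consider on $[0,1]^n$ the system
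\begin{equation}\label{eq:first}
\dot{\tilde x}_i=-\gamma_i\tilde x_i+(1-\tilde x_i)\sum_ja_{ij}\tilde x_j.
\end{equation}
\begin{enumerate}
\item Let $A$ be irreducible. If $s(A-\Gamma)\le0$, all solutions tend to $\zero$. Otherwise all nonzero solutions tend to a unique positive equilibrium.
\item If the $X_i(0)$ are independent with means $\tilde x_i(0)$, then $\Prob(X_i(t)=1)\le\tilde x_i(t)$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\section{Analysis of the model}\label{sec:analysis}

We begin with properties that do not depend on the threshold. The covariance on the arc $ij$ is $c_{ij}=(1-x_i)x_j-q_{ij}$. We set
\[
\cP_+=\{z\in\cP:\ c_{ij}\ge0\text{ for all }ij\in\cE\}.
\]

\begin{lemma}[General properties]\label{lem:gen}
\leavevmode
\begin{enumerate}
\item The field $f$ is Lipschitz on $\cP$, the set $\cP$ is forward invariant, and $x(t)\ll\one$ for $t>0$.
\item The set $\cP_+$ is forward invariant and contains every complete solution in $\cP$.
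\item Let $A$ be irreducible. Every nonzero point of a complete solution in $\cP$ satisfies $x\ll\one$, $z\gg\zero$, and $r_{ij}>0$ for all $ij\in\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $\cP$, the nonlinear terms of $f$ are multiples of $uv/d$ with $u,v,d$ affine in $z$ and $0\le u,v\le d$. This function, extended by zero at $d=0$, is Lipschitz on that convex cone.

On $\cP$, equation~\eqref{eq:x} for the nodes $i$ and $j$ reads
\begin{equation}\label{eq:marg}
\dot x_i=-\gamma_ix_i+(1-x_i)\lambda_{i\setminus j}+a_{ij}q_{ij},\qquad
\dot x_j=-\gamma_jx_j+(1-x_j)\lambda_{j\setminus i}+a_{ji}r_{ij}.
\end{equation}
Together with~\eqref{eq:q}, this says that $w^{ij}$ obeys the forward equation of a \emph{two-node chain}. In this chain $i$ and $j$ recover at rates $\gamma_i$ and $\gamma_j$, and they are infected at rates $\lambda_{i\setminus j}+a_{ij}X_j$ and $\lambda_{j\setminus i}+a_{ji}X_i$. Hence a vanishing entry of $w^{ij}$ has a nonnegative derivative. If $ji$ is also an arc, it carries the same chain, so $f$ is tangent to the constraint $q_{ji}=r_{ij}$. Also, $\dot x_i\ge0$ if $x_i=0$, and $\dot x_i=-\gamma_i$ if $x_i=1$. Nagumo's theorem gives invariance. At a time $t>0$ with $x_i(t)=1$ we would have $\dot x_i=0$, which is impossible.

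(ii) We have $c_{ij}=w_{SS}-(1-x_i)(1-x_j)$ and $\dot w_{SS}=\gamma_ir_{ij}+\gamma_jq_{ij}-(\lambda_{i\setminus j}+\lambda_{j\setminus i})w_{SS}$. With~\eqref{eq:marg}, this gives
\[
\dot c_{ij}=-(\gamma_i+\gamma_j+\lambda_{i\setminus j}+\lambda_{j\setminus i})\,c_{ij}+a_{ij}(1-x_j)q_{ij}+a_{ji}(1-x_i)r_{ij}.
\]
The last two terms are nonnegative. Thus $c_{ij}(t)\ge\min(c_{ij}(t_0),0)\,e^{-(\gamma_i+\gamma_j)(t-t_0)}$ for $t\ge t_0$, which proves invariance. For a complete solution, let $t_0\to-\infty$.

(iii) The bound $x\ll\one$ follows from (i). Along a complete solution, a nonnegative quantity has zero derivative whenever it vanishes. If $x_i=0$, then~\eqref{eq:x} forces $q_{ik}=0$ for all $ik\in\cE$. If $q_{ij}=0$, then $0=\dot q_{ij}\ge\gamma_ix_j$ forces $x_j=0$. By irreducibility, one zero entry makes $z=\zero$. Finally, if $z\gg\zero$ and $r_{ij}=0$, then $\dot r_{ij}\ge\gamma_jw_{II}=\gamma_jx_i>0$, a contradiction.
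\end{proof}

We now write the model in two ways. In joint probabilities, define a matrix $J$ and a map $N$ by
\begin{align*}
(Jz)_i&=-\gamma_ix_i+\sum_ka_{ik}q_{ik}, & N_i(z)&=0,\\
(Jz)_{ij}&=\gamma_ix_j-(\gamma_i+\gamma_j+a_{ij})q_{ij}+\sum_{k\ne i}a_{jk}q_{jk}, & N_{ij}(z)&=q_{ij}\lambda_{i\setminus j}+r_{ij}\lambda_{j\setminus i}.
\end{align*}
For conditional probabilities, assume $x\ll\one$ and put
\[
y=\Psi(z)=(x,p),\qquad p_{ij}=\frac{q_{ij}}{1-x_i}.
\]
The map $\Psi$ is a diffeomorphism of the open set $\{x\ll\one\}$. Define
\begin{align*}
F_i(y)&=-\gamma_ix_i+(1-x_i)\sum_ka_{ik}p_{ik},\\
F_{ij}(y)&=-\gamma_jp_{ij}+(1-p_{ij})\Big(\sum_{k\ne i}a_{jk}p_{jk}-a_{ij}p_{ij}\Big)+\gamma_i\,\frac{x_j-p_{ij}}{1-x_i}.
\end{align*}
Let $F^+$ be obtained from $F$ by replacing $x_j-p_{ij}$ with $(x_j-p_{ij})_+$ in the last term.

\begin{lemma}[Two representations]\label{lem:two}
Let $z\in\cP$ with $x\ll\one$.
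\begin{enumerate}
\item We have $f(z)=Jz-N(z)$, and $\zero\le N(\theta z)\le\theta^2N(z)$ for $\theta\in[0,1]$. The matrix $J$ is Metzler, and it is irreducible if $A$ is.
\item We have $D\Psi(z)f(z)=F(\Psi(z))$. On the box $[0,1)^{n+|\cE|}$ the map $F^+$ is cooperative and $F\le F^+$. If $z\in\cP_+$, then $\Psi(z)$ lies in this box and $F(\Psi(z))=F^+(\Psi(z))$.
\end{enumerate}
The two identities for $f$ hold on the whole open set $\{x\ll\one\}$.
\end{lemma}
\begin{proof}
(i) Substitute $1-x_i-q_{ij}=(1-x_j)-r_{ij}$ in~\eqref{eq:q}. Under $z\mapsto\theta z$, the numerators in $N_{ij}$ are multiplied by $\theta^2$ and the denominators do not decrease. The entries of $J$ in positions $(i,ij)$ and $(ij,j)$ are positive, which gives irreducibility.

(ii) We have $(1-x_i)\dot p_{ij}=\dot q_{ij}+p_{ij}\dot x_i$, with $\dot x_i=-\gamma_ix_i+(1-x_i)(\lambda_{i\setminus j}+a_{ij}p_{ij})$. The two terms containing $\lambda_{i\setminus j}$ cancel, and what remains is $(1-x_i)F_{ij}$. Cooperativity is read off the formulas. On $\cP_+$ we have $p_{ij}\le x_j<1$.
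\end{proof}

We can now answer (Q1).

\begin{theorem}[The pair-based SIS model and its epidemic domains]\label{th:main}
Let $n\ge3$ and let $A$ be irreducible.
\begin{description}
\item[Disease-free domain:] If $s(J)\le0$, then
\begin{enumerate}
\item $\zero$ is globally asymptotically stable in $\cP$, and exponentially so if $s(J)<0$.
\end{enumerate}
\item[Endemic domain:] If $s(J)>0$, then
\begin{enumerate}[start=2]
\item $\zero$ is unstable,
\item there is exactly one nonzero equilibrium $z^*=(x^*,q^*)$ in $\cP$; it is positive and attracts every solution in $\cP\setminus\{\zero\}$, and
\item $z^*$ is exponentially stable.
\end{enumerate}
\end{description}
\end{theorem}

\begin{remark}[About Theorem~\ref{th:main}]
(i) The two domains cover all parameter values. In contrast with the simplicial model of~\cite{CVB}, there is no bistable domain. Sustained oscillations are also excluded.

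(ii) The threshold itself is the known one. For an undirected graph with degrees $d_i$, infection rate $\tau$ and $\gamma_i=1$, eliminating $q$ from $Jz=\zero$ gives $\tau(2+\tau)\sum_{j\sim i}x_j=(2+2\tau+\tau^2d_i)x_i$, as in~\cite{MF}.

(iii) No symmetry of $A$ is assumed, and the initial state may be negatively correlated. For $n=2$ the model is linear and exact.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $n\ge3$ and $A$ is irreducible, for each arc $ij$ there is a node $k\notin\{i,j\}$ with $a_{ik}+a_{jk}>0$. Lemma~\ref{lem:gen}(iii) therefore gives
\begin{equation}\label{eq:Npos}
N_{ij}(z)>0\quad\text{for all }ij\in\cE,\text{ at every nonzero point of a complete solution.}
\end{equation}
Let $\sigma=s(J)$, let $\ell\gg\zero$ be a left eigenvector of $J$ for $\sigma$, and put $V(z)=\ell^\top z$. On $\cP$ the function $V$ is comparable to $\|z\|$, and for $t>0$,
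\begin{equation}\label{eq:V}
\dot V=\sigma V-\ell^\top N(z).
\end{equation}

We first prove (i). If $\sigma\le0$, then $\dot V\le\sigma V$. This gives stability, and exponential convergence when $\sigma<0$. If $\sigma=0$, then $V$ is constant on each omega-limit set. Such a set consists of complete solutions, and $N=\zero$ along them by~\eqref{eq:V}. By~\eqref{eq:Npos} the set is $\{\zero\}$.

Now let $\sigma>0$. Since $N(z)=O(\|z\|^2)$ near the origin, there is $\epsilon>0$ such that $\dot V\ge\sigma V/2$ whenever $V\le\epsilon$. This proves (ii). It also shows that the compact set $\cP_\epsilon=\{z\in\cP:V(z)\ge\epsilon\}$ is forward invariant and that every nonzero solution enters it.

Next we prove (iii). Let $\varphi_t$ be the semiflow and $K=\bigcap_{t\ge0}\varphi_t(\cP_\epsilon)$. This set is nonempty and compact, and it contains the omega-limit set of every nonzero solution. Each of its points lies on a complete solution contained in $K$. It suffices to show that $K$ is a single point.

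By Lemma~\ref{lem:gen}, $K\subseteq\cP_+$, and $z\gg\zero$ and $x\ll\one$ on $K$. Let $\theta$ be the largest number in $[0,1]$ such that
\begin{equation}\label{eq:sweep}
\Psi(\theta z)\le\Psi(z')\qquad\text{for all }z,z'\in K.
\end{equation}
Compactness gives $\theta>0$. Suppose that $\theta<1$. Again by compactness, equality holds in some entry of~\eqref{eq:sweep} for some $z,z'\in K$. Take complete solutions $z(t),z'(t)$ in $K$ through these points at $t=0$, and set
\[
u(t)=\Psi(\theta z(t)),\qquad v(t)=\Psi(z'(t)).
\]
Then $\zero\le u(t)\le v(t)\ll\one$ for all $t\in\R$, and $u_\nu(0)=v_\nu(0)$ for some index $\nu$. For every such index we have $\dot u_\nu(0)=\dot v_\nu(0)$, since $v_\nu-u_\nu$ has a minimum at $t=0$.

By Lemma~\ref{lem:two}(i),
\[
\frac{d}{dt}(\theta z)=f(\theta z)-\eta,\qquad \eta:=\theta N(z)-N(\theta z)\ge\theta(1-\theta)N(z).
\]
The node entries of $\eta$ vanish, and its arc entries are positive by~\eqref{eq:Npos}. Because the node entries vanish, applying $D\Psi$ gives
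\[
\dot u_i=F_i(u),\qquad \dot u_{ij}=F_{ij}(u)-\frac{\eta_{ij}}{1-u_i}<F^+_{ij}(u).
\]
Also $\dot v=F^+(v)$, since $K\subseteq\cP_+$. If $\nu$ is an arc $ij$, cooperativity yields at $t=0$
\[
\dot u_{ij}<F^+_{ij}(u)\le F^+_{ij}(v)=\dot v_{ij},
\]
a contradiction. If $\nu$ is a node $i$, then at $t=0$
\[
0=\dot v_i-\dot u_i=(1-u_i)\sum_ka_{ik}(v_{ik}-u_{ik}).
\]
So $u_{ik}(0)=v_{ik}(0)$ for some arc $ik$, which we have just excluded. Hence $\theta=1$. Exchanging $z$ and $z'$ in~\eqref{eq:sweep} now shows that $K$ is a single point $z^*$. This proves (iii).

Finally we prove (iv), by testing the Jacobian on the equilibrium as in~\cite{CVB}. Let $y^*=\Psi(z^*)$ and $M=DF(y^*)$. The only off-diagonal entries of $M$ whose sign is not evident are
\[
\frac{\partial F_{ij}}{\partial x_i}(y^*)=\gamma_i\,\frac{x_j^*-p_{ij}^*}{(1-x_i^*)^2}.
\]
These are nonnegative because $z^*\in\cP_+$, so $M$ is Metzler. Differentiating $N(\theta z^*)\le\theta^2N(z^*)$ at $\theta=1$ gives $DN(z^*)z^*\ge2N(z^*)$. Since $Jz^*=N(z^*)$, we obtain
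\[
Df(z^*)z^*=N(z^*)-DN(z^*)z^*\le-N(z^*),
\]
with equality to zero in the node entries. Put $\xi=D\Psi(z^*)z^*$, that is, $\xi_i=x_i^*$ and $\xi_{ij}=q_{ij}^*/(1-x_i^*)^2$. Then $\xi\gg\zero$. At an equilibrium $M\,D\Psi=D\Psi\,Df$, so
\[
(M\xi)_i=0,\qquad (M\xi)_{ij}\le-\frac{N_{ij}(z^*)}{1-x_i^*}<0.
\]
Multiply the node entries of $\xi$ by $1+\delta$, and call the result $\xi'$. Among the node variables, $F_i$ depends only on $x_i$, and $\partial F_i/\partial x_i<0$. Hence $(M\xi')_i<0$ for every $\delta>0$, while $(M\xi')_{ij}<0$ if $\delta$ is small. Thus $M\xi'\le-c\,\xi'$ for some $c>0$. By~\eqref{eq:measure}, $M$ is Hurwitz, and so is the similar matrix $Df(z^*)$.
\end{proof}

\begin{theorem}[Algorithm for computing the equilibrium]\label{th:alg}
Let $n\ge3$ and let $A$ be irreducible. For $p\in[0,1]^{\cE}$ and $ij\in\cE$, put
\[
\alpha=\sum_{k\ne j}a_{ik}p_{ik},\qquad \beta=\sum_{k\ne i}a_{jk}p_{jk},\qquad d=\gamma_i+\gamma_j+a_{ij}+a_{ji},
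\]
and define
\[
\Phi_{ij}(p)=\frac{o_{ij}}{1+o_{ij}},\qquad o_{ij}=\frac1{\gamma_j}\Big(\beta+\frac{a_{ji}\alpha-a_{ij}\beta}{d+\alpha+\beta}\Big).
\]
The sequence $p^{(0)}=\one$, $p^{(m+1)}=\Phi(p^{(m)})$ is nonincreasing. Its limit is $\zero$ in the disease-free domain. In the endemic domain its limit is $p^*_{ij}=q^*_{ij}/(1-x_i^*)$, and $x_i^*=\lambda_i/(\gamma_i+\lambda_i)$ with $\lambda_i=\sum_ka_{ik}p^*_{ik}$.
\end{theorem}
\begin{proof}
Consider the two-node chain with constant external rates $\alpha$ on $i$ and $\beta$ on $j$. It has a unique stationary law $w$, and $w_{SS}>0$. The balance equations include
\begin{align*}
(\alpha+\beta)w_{SS}&=\gamma_iw_{IS}+\gamma_jw_{SI},\\
(\gamma_i+\gamma_j)w_{II}&=(\beta+a_{ji})w_{IS}+(\alpha+a_{ij})w_{SI},\\
(\gamma_j+\alpha+a_{ij})w_{SI}&=\beta w_{SS}+\gamma_iw_{II}.
\end{align*}
Eliminating $w_{IS}$ and $w_{II}$ gives $w_{SI}/w_{SS}=o_{ij}$. So $\Phi_{ij}(p)$ is the stationary probability that $j$ is infected given that $i$ is susceptible. In particular, every equilibrium of~\eqref{eq:pair} gives a fixed point of $\Phi$.

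Conversely, let $p$ be a fixed point and $\lambda_i=\sum_ka_{ik}p_{ik}$. In the stationary law of every arc containing $i$, the balance at node $i$ reads $\gamma_ix_i=(1-x_i)\lambda_i$. These laws therefore have consistent marginals, and they define an equilibrium in $\cP$ whose conditional probabilities are $p$.

The map $\Phi$ preserves order, because
\[
\gamma_j\frac{\partial o_{ij}}{\partial\alpha}=\frac{a_{ji}(d+\beta)+a_{ij}\beta}{(d+\alpha+\beta)^2}\ge0,\qquad
\gamma_j\frac{\partial o_{ij}}{\partial\beta}=1-\frac{a_{ij}(d+\alpha)+a_{ji}\alpha}{(d+\alpha+\beta)^2}\ge0.
\]
Since $\Phi(\one)\le\one$, the sequence decreases to the largest fixed point. Theorem~\ref{th:main} identifies that point.
\end{proof}

\section{Comparison with the exact process}\label{sec:bound}

The change to conditional probabilities can also be made in the exact process. Suppose all $\phi_B$ are positive, and for $k\notin B$ let
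\[
\pi_{k|B}=\Prob(X_k=1\mid X_i=0\text{ for all }i\in B)=1-\phi_{B\cup k}/\phi_B.
\]
Write $a_{Bl}=\sum_{i\in B}a_{il}$. For an admissible law, \eqref{eq:adm} gives
\begin{equation}\label{eq:mono}
\pi_{k|B\cup l}\le\pi_{k|B}\qquad(l\notin B\cup k).
\end{equation}

\begin{lemma}[Exact equations for conditional probabilities]\label{lem:exact}
If all $\phi_B(0)$ are positive, they remain positive, and
\begin{equation}\label{eq:exact}
\begin{aligned}
\dot\pi_{k|B}={}&-\gamma_k\pi_{k|B}+(1-\pi_{k|B})\Big(\sum_{l\notin B\cup k}a_{kl}\,\pi_{l|B\cup k}-a_{Bk}\,\pi_{k|B}\Big)\\
&+\sum_{i\in B}\gamma_i\,\frac{\pi_{k|B\setminus i}-\pi_{k|B}}{1-\pi_{i|B\setminus i}}
-\sum_{l\notin B\cup k}a_{Bl}\,(1-\pi_{l|B})(\pi_{k|B}-\pi_{k|B\cup l}).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Positivity persists because the all-susceptible state is absorbing. The forward equation gives
\[
\dot\phi_B=\sum_{i\in B}\gamma_i(\phi_{B\setminus i}-\phi_B)-\sum_{l\notin B}a_{Bl}(\phi_B-\phi_{B\cup l}).
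\]
Put $m=1-\pi_{k|B}$, so that $\dot\pi_{k|B}=(m\dot\phi_B-\dot\phi_{B\cup k})/\phi_B$. We collect the terms by type of transition.
\begin{itemize}
\item Recovery of $k$ contributes $-\gamma_k\pi_{k|B}$.
\item Infection of $k$ by $l\notin B\cup k$ contributes $m\,a_{kl}\pi_{l|B\cup k}$.
\item Infection of a node of $B$ by $k$ contributes $-m\,a_{Bk}\pi_{k|B}$.
\item Recovery of $i\in B$ contributes $\gamma_i(\phi_{B\setminus i}/\phi_B)(\pi_{k|B\setminus i}-\pi_{k|B})$.
\item Infection of a node of $B$ by $l\notin B\cup k$ contributes $-a_{Bl}(\phi_{B\cup l}/\phi_B)(\pi_{k|B}-\pi_{k|B\cup l})$.
\end{itemize}
Their sum is~\eqref{eq:exact}.
\end{proof}

The next result answers (Q2). It does not require irreducibility.

\begin{theorem}[The pair-based model is an upper bound]\label{th:bound}
Let $X(0)$ have an admissible law. Let $z(t)$ solve~\eqref{eq:pair} and let $\tilde x(t)$ solve~\eqref{eq:first}, both starting from the moments of this law. Then for all $t>0$, all nodes $i$ and all arcs $ij$,
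\[
\Prob(X_i(t)=1)\le x_i(t)\le\tilde x_i(t),\qquad
\Prob(X_j(t)=1\mid X_i(t)=0)\le\frac{q_{ij}(t)}{1-x_i(t)}.
\]
Moreover, in the endemic domain of Theorem~\ref{th:main} there are $C,c>0$ such that, for \emph{every} initial law,
\[
\Prob(X_i(t)=1)\le x_i^*+Ce^{-ct}\qquad(t\ge0).
\]
\end{theorem}
\begin{proof}
Admissibility gives $z(0)\in\cP_+$, so $z(t)\in\cP_+$ for all $t$. Then $q_{ik}\le(1-x_i)x_k$, and $x$ is a subsolution of the cooperative system~\eqref{eq:first}. Lemma~\ref{lem:comp} gives $x\le\tilde x$.

Assume for now that all $\phi_B(0)$ are positive. The curve $v=\Psi(z)$ solves $\dot v=F^+(v)$ by Lemma~\ref{lem:two}. Define $u_i=\pi_{i|\emptyset}$ and $u_{ij}=\pi_{j|\{i\}}$, so that $u(0)=v(0)$. Equation~\eqref{eq:exact} with $B=\emptyset$ reads $\dot u_i=F_i(u)$. Now take $B=\{i\}$ and $k=j$. By Lemma~\ref{lem:corr}, inequality~\eqref{eq:mono} holds at all times. Hence $\pi_{l|\{i,j\}}\le\pi_{l|\{j\}}$, and the last sum in~\eqref{eq:exact} is nonnegative. It follows that
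\[
\dot u_{ij}\le F_{ij}(u)\le F^+_{ij}(u).
\]
Lemma~\ref{lem:comp} gives $u\le v$, which is the claim.

For a general admissible law, the law of $X(\epsilon)$ with $\epsilon>0$ is admissible and has all $\phi_B$ positive. Apply the result to this law and let $\epsilon\to0$. The solutions of~\eqref{eq:pair} converge because $f$ is Lipschitz on $\cP$, and the denominators stay positive for $t>0$ by Lemma~\ref{lem:gen}(i).

For the last statement, the process from any initial law is stochastically dominated by the process in which all nodes start infected~\cite[Chapter~III]{Lig85}. That initial state is admissible, and Theorem~\ref{th:main} applies to the corresponding solution of~\eqref{eq:pair}.
\end{proof}

\section{Analysis of higher-order closures}\label{sec:high}

Under~\eqref{eq:mono}, the right-hand side of~\eqref{eq:exact} is nondecreasing in every variable other than $\pi_{k|B}$. This suggests a closure of any order: replace each unavailable conditional probability by its best available upper bound.

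\begin{definition}[The closure of level $R$]
For $0\le R\le n-1$, let $\cI_R=\{(k,B):k\notin B,\ |B|\le R\}$. For $p\in[0,1)^{\cI_R}$ and any $k\notin B$, put
\[
\hat p_{k|B}=\min\{p_{k|B'}:B'\subseteq B,\ |B'|\le R\}.
\]
The \emph{closure of level $R$} is the system $\dot p=G^R(p)$, where
\begin{align*}
G^R_{k|B}(p)={}&-\gamma_kp_{k|B}+(1-p_{k|B})\Big(\sum_{l\notin B\cup k}a_{kl}\,\hat p_{l|B\cup k}-a_{Bk}\,p_{k|B}\Big)\\
&+\sum_{i\in B}\gamma_i\,\frac{(p_{k|B\setminus i}-p_{k|B})_+}{1-p_{i|B\setminus i}}
-\sum_{l\notin B\cup k}a_{Bl}\,(1-p_{l|B})(p_{k|B}-\hat p_{k|B\cup l}).
\end{align*}
\end{definition}

Level $0$ is the first-order model, and level $R$ has $O(n^{R+1})$ equations.

\begin{proposition}[A decreasing hierarchy of bounds]\label{prop:high}
Let $X(0)$ have an admissible law. Let $L$ bound all the numbers $\gamma_i$ and $\sum_ka_{ik}$. Suppose that $\bar p<1$ satisfies $\bar p\ge\max_k\Prob(X_k(0)=1)$ and $\bar p\ge L/(L+\min_i\gamma_i)$. Let $p^R$ solve the closure of level $R$ with $p^R_{k|B}(0)=\pi_{k|B}(0)$, and write $x^R_k=p^R_{k|\emptyset}$. Then, with $x$ and $\tilde x$ as in Theorem~\ref{th:bound}, for all $t\ge0$,
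\begin{enumerate}
\item $\Prob(X_k(t)=1)=x_k^{n-1}(t)\le\dots\le x_k^{1}(t)\le x_k(t)\le x_k^0(t)=\tilde x_k(t)$, and
\item with $\kappa=7L/(1-\bar p)^2$,
\[
x_k^R(t)-\Prob(X_k(t)=1)\le\exp\big(1-(R+1)e^{-e\kappa t}\big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By~\eqref{eq:adm} we have $\phi_B(0)\ge(1-\bar p)^{|B|}>0$, and by~\eqref{eq:mono} the initial state lies in $[0,\bar p]^{\cI_R}$. On this box $G^R$ is Lipschitz. It is also cooperative. Indeed, each product in the last sum has two nonnegative factors, and both are nonincreasing in the variables other than $p_{k|B}$. If $p_{k|B}=0$, then $G^R_{k|B}\ge0$. If $p_{k|B}=\bar p$, then $G^R_{k|B}\le-\gamma_k\bar p+(1-\bar p)L\le0$. So the box is forward invariant.

We prove (i). By~\eqref{eq:mono} and Lemmas~\ref{lem:corr} and~\ref{lem:exact}, $\pi$ solves the closure of level $n-1$. Hence $\pi=p^{n-1}$. Raising the level can only decrease the minima $\hat p$, and $G^R$ is nondecreasing in these minima. So the restriction of $p^{R+1}$ to $\cI_R$ is a subsolution of the closure of level $R$, and Lemma~\ref{lem:comp} gives $p^{R+1}\le p^R$ on $\cI_R$. Likewise, the vector with entries $u_i=p^1_{i|\emptyset}$ and $u_{ij}=p^1_{j|\{i\}}$ satisfies $\dot u\le F^+(u)$, so $x^1\le x$. The inequality $x\le\tilde x$ is in Theorem~\ref{th:bound}.

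We prove (ii). Let $|B|=r<R$. Then $G^R_{k|B}=G^{n-1}_{k|B}$, and this function involves only conditioning sets of size at most $r+1$. Summing over its terms, its Lipschitz constant for the maximum norm is at most
\[
L+(2L+rL)+\frac{3rL}{(1-\bar p)^2}+3rL\le\kappa(r+1).
\]
Let $\delta_r(t)$ be the maximum of $|p^R_{k|B}(t)-\pi_{k|B}(t)|$ over $\cI_r$. Then $\delta_r\le1$ for $r\le R$, and
\[
\delta_r(t)\le\kappa(r+1)\int_0^t\delta_{r+1}(t')\,dt'\qquad(r<R).
\]
We show by downward induction on $r$ that
\[
\delta_r(t)\le\bar\delta_r(t):=\exp\big(r+1-(R+1)e^{-e\kappa t}\big).
\]
This is trivial whenever $\bar\delta_r(t)\ge1$, and in particular for $r=R$. If $\bar\delta_r(t)<1$, then $(R+1)e^{-e\kappa t'}>r+1$ for $t'\in[0,t]$. On this interval the derivative of $\bar\delta_r$ is therefore at least $e\kappa(r+1)\bar\delta_r=\kappa(r+1)\bar\delta_{r+1}$. Integration completes the induction, and $r=0$ gives (ii).
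\end{proof}

\section{Examples}\label{sec:ex}

\paragraph*{Regular graphs}
Take any connected undirected $d$-regular graph with $d\ge2$, infection rate $\tau$ and $\gamma_i=1$. States that are constant over nodes and over arcs form an invariant set. On it, \eqref{eq:pair} is the homogeneous pairwise model
\[
\dot x=-x+d\tau q,\qquad \dot q=x-(2+\tau)q+(d-1)\tau q\,\frac{1-x-2q}{1-x}.
\]
Its linearization at the origin has determinant $2(1-(d-1)\tau)$, and $s(J)>0$ exactly when $(d-1)\tau>1$. In that case
\[
x^*=\frac{d\,((d-1)\tau-1)}{d(d-1)\tau-1}.
\]
By Theorem~\ref{th:main}, this state also attracts every nonuniform nonzero solution. By Theorem~\ref{th:bound}, the two equations above, started from $(1,0)$, bound the infection probability of every node at every time, whatever the size and cycle structure of the graph. For $d=3$ and $\tau=3/5$, the bound tends to $3/13\approx0.23$. The first-order bound tends to $4/9\approx0.44$.

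\paragraph*{A condition on the initial law is needed}
On the triangle with the same rates, infect exactly one node chosen uniformly at random. This law is not admissible, and its moments are $x=q=1/3$. At $t=0$ the exact value of $\dot q$ is $-1/3$, while the pair-based model gives $-(1+\tau)/3$. Both obey $\dot x=-x+2\tau q$. So the exact infection probability exceeds $x(t)$ by $\tau^2t^2/3+O(t^3)$.

\section{Conclusion}\label{sec:concl}

We have shown that the pair-based SIS model has both guarantees of the first-order model. It obeys a global threshold theorem on every strongly connected network, and it bounds the exact process from above on every network. Its bound is never worse than the first-order one, so it can replace that model when a prevalence target must be certified.

Some related questions are not settled here. Our proofs do not cover the degree-based pairwise models~\cite{EK,NS}, whose closures average over nodes with different neighborhoods, or the Kirkwood closure for triangles. For the higher-order closures of Section~\ref{sec:high} we have proved bounds and convergence, but not uniqueness of the endemic state.

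\end{document}
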